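\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\CA}{{\mathcal A}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\frakD}{\mathfrak{D}}
\newcommand{\frakE}{\mathfrak{E}}
\newcommand{\frakF}{\mathfrak{F}}
\newcommand{\frakH}{\mathfrak{H}}
\newcommand{\Modr}{\mathrm{Mod}\text{-}}
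\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Ph}{{\Phi}}
\newcommand{\proj}{\text{-}\mathrm{proj}}
\newcommand{\inj}{\text{-}\mathrm{inj}}

\begin{document}

\title[Completeness of ideal cotorsion pairs]{Completeness of ideal cotorsion pairs and the weak Vop\v{e}nka principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Breaz and Modoi characterized complete ideal cotorsion pairs by ten equivalent conditions, for almost exact structures with enough projective and injective homomorphisms. We prove that, in categories with products and a locally presentable model, these conditions hold for all ideal cotorsion pairs if and only if the weak Vop\v{e}nka principle holds. The principle already follows from the completeness of all ideal cotorsion pairs of abelian groups, or of spectra. We also characterize completeness for arbitrary almost exact structures. In every Grothendieck category six of the ten conditions remain equivalent, although Salce's Lemma can fail for a pair which contains the generators.
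\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A cotorsion pair provides resolutions only when it is complete, so criteria for completeness have been a central part of approximation theory since the work of Salce \cite{Salce}. Fu, Guil Asensio, Herzog and Torrecillas \cite{FGHT} replaced classes of objects by ideals of homomorphisms and proved Salce's Lemma for ideals in exact categories. Breaz and Modoi \cite{BM} carried this theory over to almost exact structures $\frakE$ in extension closed subcategories $\CA$ of triangulated categories. Their main result, \cite[Theorem 5.3.4]{BM}, assumes that there are enough $\frakE$-projective and enough $\frakE$-injective homomorphisms. It lists ten conditions, each equivalent to the completeness of an ideal cotorsion pair $(\CI,\CJ)$; one of them is simply that $\CI$ is precovering. Related characterizations were obtained for extriangulated categories in \cite{ZH} and for Frobenius categories in \cite{STWZ}.

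This theorem leaves two questions. The first is what happens without enough projectives or injectives. For cotorsion pairs of objects it suffices that the two classes be generating and cogenerating, see \cite[Theorem 2.13]{SS}. For ideals, Estrada, Guil Asensio and Odaba\c{s}\i\ \cite{EGO} found sufficient conditions in the case of phantom ideals.

The second question is which pairs satisfy the ten conditions. Fu, Herzog, Hu and Zhu \cite{FHHZ} proved that, in suitable exact categories, the pairs generated by a \emph{set} of homomorphisms are complete; there are analogues in \cite{STWZ} and \cite{ZFHS}. For arbitrary pairs the question is the ideal version of Salce's problem. For classes of objects, Eklof and Shelah \cite{ES} showed that the existence of an incomplete cotorsion pair of abelian groups is consistent, while Cox \cite{Cox} deduced from Vop\v{e}nka's principle that all cotorsion pairs over hereditary rings are complete. The recent counterexamples in \cite{RW} and \cite{WWZ} concern a different problem, namely the descent of completeness from object ideals to their objects. In this paper we answer both questions.

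Section \ref{sec-prelim} contains the terminology and the implications between the ten conditions which need no hypothesis.

In Section \ref{sec-salce} we replace projectivity and injectivity by versions relative to an ideal. The resulting hypothesis is necessary for completeness, so we obtain a characterization valid for every almost exact structure (Theorem \ref{thm-general}). Theorem \ref{thm-onesided}, which contains \cite[Theorem 5.3.4]{BM}, shows that six of the conditions are equivalent in every Grothendieck category. Example \ref{ex-pgroups} shows that they do not imply completeness there, even when $\CI$ contains the generators.

Section \ref{sec-wvp} contains the main result, Theorem \ref{thm-main}. Assume the weak Vop\v{e}nka principle, and let $\CA$ have products and a locally presentable model. Then, under the hypothesis of \cite[Theorem 5.3.4]{BM}, \emph{every} ideal cotorsion pair is complete. This covers the module category and the derived category of any ring, and the stable homotopy category. Conversely, if the principle fails then there are incomplete ideal cotorsion pairs in $\Modr\Z$, in $\mathbf D(\Z)$ and in the stable homotopy category. So the ideal version of Salce's problem is equivalent to a large cardinal principle.

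The direct implication adapts an argument of Ad\'amek and Rosick\'y \cite{AR-inj} and relies on a theorem of Wilson \cite{W1}. The converse is the harder part. We use the embedding of graphs into modules due to G\"obel and Prze\'zdziecki \cite{GP}; the idea of transporting a failure of the principle in this way comes from \cite{P}, see also \cite{BT}. The embedding gives a descending chain of modules, whereas an incomplete pair requires a descending and an ascending chain with nothing in between. We obtain such a gap by tensoring with modules of the kind studied by Walker \cite{Walker}.

In the last section we classify the ideal cotorsion pairs of a triangulated category with a model, assuming the principle. We also prove that all ideal cotorsion pairs over the path algebra of a finite connected acyclic quiver are complete if and only if the quiver is Dynkin or the principle holds.

When a statement has parts (1) and (2), they are dual and we prove only (1). We work in G\"odel--Bernays set theory with global choice.

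\section{Almost exact structures and cotorsion pairs}\label{sec-prelim}

\subsection{Phantoms and orthogonal ideals}
We use the terminology of \cite{BM}. Let $\CA$ be a full extension closed additive subcategory of a triangulated category $\CT$, and let $\CA^\to$ be the ideal of all homomorphisms in $\CA$. An \textsl{almost exact structure} $\frakE$ is given by an additive subfunctor $\Ph(\frakE)$ of the bifunctor $\CT(-,-[1])$ on $\CA$, whose elements are the \textsl{$\frakE$-phantoms}. It consists of the triangles
\[B\overset{e}\to C\overset{q}\to A\overset{\varphi}\to B[1]\]
with $\varphi\in\Ph(\frakE)$. We call $e$ the \textsl{inflation} and $q$ the \textsl{deflation} of $\varphi$. For such a triangle and for $X,Y\in\CA$, the long exact sequences give:
\begin{enumerate}[(T1)]
\item $f:X\to A$ factors through $q$ if and only if $\varphi f=0$, and $g:B\to Y$ factors through $e$ if and only if $g[1]\varphi=0$;
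\item $\chi:A\to Y[1]$ has the form $g[1]\varphi$ if and only if $\chi q=0$, and $\chi:X\to B[1]$ has the form $\varphi f$ if and only if $e[1]\chi=0$.
\end{enumerate}
Unless another structure is specified, a triangulated category carries the class $\frakD$ of all triangles. An abelian category is viewed inside its derived category and carries all short exact sequences, so its phantoms are the elements of $\Ext=\Ext^1$.

For $f,g\in\CA^\to$ we write $f\perp g$ if $g[1]\varphi f=0$ for every $\varphi\in\Ph(\frakE)$ for which the composite is defined. Every class $\CM\subseteq\CA^\to$ determines ideals $\CM^\perp$ and ${^\perp\CM}$. An \textsl{ideal cotorsion pair} is a pair $(\CI,\CJ)$ with $\CJ=\CI^\perp$ and $\CI={^\perp\CJ}$. The pair \textsl{generated} by $\CM$ is $({^\perp(\CM^\perp)},\CM^\perp)$.

Let $\CI$ and $\CJ$ be arbitrary ideals. An \textsl{$\CI$-precover} of $A$ is a homomorphism $X\to A$ in $\CI$ through which every homomorphism in $\CI$ with codomain $A$ factors; \textsl{$\CJ$-preenvelopes} are dual. A \textsl{special $\CI$-precover} is a homomorphism in $\CI$ which is the deflation of a phantom $j[1]\varphi$, with $j\in\CI^\perp$ and $\varphi\in\Ph(\frakE)$. A \textsl{special $\CJ$-preenvelope} is a homomorphism in $\CJ$ which is the inflation of a phantom $\varphi i$, with $i\in{^\perp\CJ}$ and $\varphi\in\Ph(\frakE)$. By (T1) these are precovers and preenvelopes. An ideal cotorsion pair is \textsl{complete} if every object has a special $\CI$-precover and a special $\CJ$-preenvelope.

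The ideals of \textsl{$\frakE$-projective} and \textsl{$\frakE$-injective} homomorphisms are
\[\frakE\proj=\{f\mid \Ph(\frakE)f=0\},\qquad \frakE\inj=\{g\mid g[1]\Ph(\frakE)=0\}.\]
There are \textsl{enough $\frakE$-injective homomorphisms} if every object is the domain of an $\frakE$-injective $\frakE$-inflation. For an almost exact structure $\frakF\subseteq\frakE$ we put
\[\Phi_\frakE(\frakF)=\{f\mid\Ph(\frakE)f\subseteq\Ph(\frakF)\},\qquad
\Phi^\frakE(\frakF)=\{g\mid g[1]\Ph(\frakE)\subseteq\Ph(\frakF)\}.\]
We say that $\frakF$ has \textsl{enough special injective homomorphisms} if every object is the domain of an $\frakF$-injective homomorphism which is the inflation of a phantom $\varphi f$, with $\varphi\in\Ph(\frakE)$ and $f\in\Phi_\frakE(\frakF)$. The projective notions are dual.

\subsection{The ten conditions}
Let $(\CI,\CJ)$ be an ideal cotorsion pair. Throughout the paper, (a)--(j) denote the following conditions from \cite[Theorem 5.3.4]{BM}, in which $\frakF$ ranges over the almost exact structures contained in $\frakE$:
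\begin{enumerate}[(a)]
\item $\CI$ is precovering;
\item $\CI$ is special precovering;
\item $\CJ$ is preenveloping;
\item $\CJ$ is special preenveloping;
\item $\CI=\Phi_\frakE(\frakF)$ for some $\frakF$ with enough special injective homomorphisms;
\item $\CI=\Phi_\frakE(\frakF)$ for some $\frakF$ with enough injective homomorphisms;
\item $\CJ=\frakF\inj$ for some $\frakF$ with enough special injective homomorphisms;
\item $\CJ=\Phi^\frakE(\frakF)$ for some $\frakF$ with enough special projective homomorphisms;
\item $\CJ=\Phi^\frakE(\frakF)$ for some $\frakF$ with enough projective homomorphisms;
\item $\CI=\frakF\proj$ for some $\frakF$ with enough special projective homomorphisms.
\end{enumerate}

The next lemma can be extracted from \cite[Section 5]{BM}. We include the proof to show that it needs no hypothesis on $\frakE$.

\begin{lemma}\label{lem-formal}
Let $(\CI,\CJ)$ be an ideal cotorsion pair.
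\begin{enumerate}[{\rm (1)}]
\item Conditions {\rm (d), (e), (g)} are equivalent, and they imply {\rm (c)} and {\rm (f)}. If {\rm (f)} holds then $\CI={^\perp\CJ_0}$ for a preenveloping ideal $\CJ_0$.
\item Conditions {\rm (b), (h), (j)} are equivalent, and they imply {\rm (a)} and {\rm (i)}. If {\rm (i)} holds then $\CJ=\CI_0^\perp$ for a precovering ideal $\CI_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\frakF\subseteq\frakE$ has enough injective homomorphisms. Given $B$, choose an $\frakF$-phantom $\psi:L\to B[1]$ whose inflation $e$ is $\frakF$-injective. By (T1), $e$ is an $\frakF\inj$-preenvelope. By (T2), every $\chi:X\to B[1]$ with $X\in\CA$ and $e[1]\chi=0$ factors through $\psi$. So $\chi\in\Ph(\frakF)$ if and only if $g[1]\chi=0$ for all $\frakF$-injective $g$. Taking $\chi=\varphi f$ with $\varphi\in\Ph(\frakE)$, we get $\Phi_\frakE(\frakF)={^\perp(\frakF\inj)}$. This proves the assertion about (f).

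Suppose moreover that we can always take $\psi=\varphi f$ with $\varphi\in\Ph(\frakE)$ and $f\in\Phi_\frakE(\frakF)$. Every $g\in\Phi_\frakE(\frakF)^\perp$ with domain $B$ then factors through $e$, hence is $\frakF$-injective. Thus $(\Phi_\frakE(\frakF),\frakF\inj)$ is an ideal cotorsion pair, and $e$ is a special $\frakF\inj$-preenvelope. This gives (e)$\Leftrightarrow$(g)$\Rightarrow$(d).

If (d) holds, define $\frakH$ by $\Ph(\frakH)=\Ph(\frakE)\CI$. Then $\frakH\inj=\CI^\perp=\CJ$ and $\CI\subseteq\Phi_\frakE(\frakH)$, so the special $\CJ$-preenvelopes show that $\frakH$ satisfies (g). The implications (d)$\Rightarrow$(c) and (e)$\Rightarrow$(f) are immediate.
\end{proof}

\section{Salce's Lemma without enough projectives}\label{sec-salce}

In this section $\frakE$ is an arbitrary almost exact structure in $\CA$.

\subsection{Projectivity relative to an ideal}

\begin{definition}
Let $\CJ$ be an ideal and $A\in\CA$. A set $S$ of $\frakE$-phantoms with domain $A$ is \textsl{$\CJ$-projective} if every composite $j[1]\varphi$, where $j\in\CJ$ and $\varphi$ is an $\frakE$-phantom with domain $A$, equals $j'[1]\delta$ for some $j'\in\CJ$ and $\delta\in S$. A phantom $\delta$ is \textsl{$\CJ$-projective} if $\{\delta\}$ is. There are \textsl{enough $\CJ$-projective sets (phantoms)} if every object has such a set (phantom).

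Dually, a set $S$ of $\frakE$-phantoms with codomain $B[1]$ is \textsl{$\CI$-injective} if every composite $\varphi i$, where $i\in\CI$ and $\varphi$ is an $\frakE$-phantom with codomain $B[1]$, equals $\delta i'$ for some $i'\in\CI$ and $\delta\in S$.
\end{definition}

An $\CA^\to$-projective set is $\CJ$-projective for every ideal $\CJ$. The following two lemmas provide further examples.

\begin{lemma}\label{lem-relative}
Let $\delta$ be an $\frakE$-phantom, and let $\CI$, $\CJ$, $\CL$ be ideals.
\begin{enumerate}[{\rm (1)}]
\item If $\CJ=\CJ\CL$ and the deflation of $\delta$ is in ${^\perp\CL}$, then $\delta$ is $\CJ$-projective. In particular this holds if the deflation is $\frakE$-projective, or if $\CJ^2=\CJ$ and the deflation is in ${^\perp\CJ}$.
\item If $\CI=\CL\CI$ and the inflation of $\delta$ is in $\CL^\perp$, then $\delta$ is $\CI$-injective. In particular this holds if the inflation is $\frakE$-injective, or if $\CI^2=\CI$ and the inflation is in $\CI^\perp$.
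\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the deflation of $\delta$. Given $j[1]\varphi$, write $j=j_1l$ with $j_1\in\CJ$ and $l\in\CL$. Since $l[1]\varphi q=0$, (T2) gives $l[1]\varphi=g[1]\delta$ for some $g$. Hence $j[1]\varphi=(j_1g)[1]\delta$. The particular cases are $\CL=\CA^\to$ and $\CL=\CJ$.
\end{proof}

\begin{lemma}\label{lem-groth}
A Grothendieck category $\CA$ has enough $\CA^\to$-projective sets.
\end{lemma}

\begin{proof}
Let $G$ be a generator, let $\Sigma$ be the set of subobjects of $A$, and let $S$ consist of one phantom for each epimorphism $G^{(\Sigma)}\to A$. Let $\varphi$ be a phantom with deflation $q:C\to A$. For $A'\in\Sigma$ choose $u_{A'}:G\to C$ such that $qu_{A'}$ has image $A'$ if this is possible, and put $u_{A'}=0$ otherwise. These define $u:G^{(\Sigma)}\to C$. Since $C$ is the sum of the images of all homomorphisms $G\to C$, the composite $qu$ is an epimorphism. Let $\delta\in S$ be its phantom. From $\varphi qu=0$ and (T2) we get $\varphi=g[1]\delta$ for some $g$.
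\end{proof}

The next theorem extends \cite[Theorem 3.3.3]{BM}. For a single phantom, the construction is Salce's pushout.

\begin{theorem}[Salce's Lemma]\label{thm-salce}
Let $\CI$ and $\CJ$ be ideals.
\begin{enumerate}[{\rm (1)}]
\item Suppose that $\CJ$ is preenveloping. If there are enough $\CJ$-projective phantoms then ${^\perp\CJ}$ is special precovering. If there are enough $\CJ$-projective sets and $\CA$ has products and weak kernels, then ${^\perp\CJ}$ is precovering.
\item Suppose that $\CI$ is precovering. If there are enough $\CI$-injective phantoms then $\CI^\perp$ is special preenveloping. If there are enough $\CI$-injective sets and $\CA$ has coproducts and weak cokernels, then $\CI^\perp$ is preenveloping.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be a $\CJ$-projective set of phantoms $\delta:A\to K_\delta[1]$. Choose $\CJ$-preenvelopes $j_\delta$ of the objects $K_\delta$, and let $q_\delta:X_\delta\to A$ be the deflation of $j_\delta[1]\delta$. Every composite $j[1]\varphi$ with domain $A$, where $j\in\CJ$ and $\varphi\in\Ph(\frakE)$, factors through some $j_\delta[1]\delta$. Therefore $f:X\to A$ is in ${^\perp\CJ}$ if and only if $j_\delta[1]\delta f=0$ for all $\delta\in S$, that is, if and only if $f$ factors through every $q_\delta$.

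If $S=\{\delta\}$, it follows that $q_\delta\in{^\perp\CJ}$. It is a special precover because $j_\delta\in\CJ\subseteq({^\perp\CJ})^\perp$.

For the second assertion, let $\pi$ and $\pi_\delta$ be the projections of $A\times\prod_{\delta\in S}X_\delta$. Let $w$ be a weak kernel of the homomorphism from this object to $A^S$ with components $\pi-q_\delta\pi_\delta$. A homomorphism factors through every $q_\delta$ exactly when it factors through $\pi w$. Hence $\pi w$ is a ${^\perp\CJ}$-precover of $A$.
\end{proof}

\subsection{Complete pairs for arbitrary structures}

\begin{theorem}\label{thm-general}
The following are equivalent for an ideal cotorsion pair $(\CI,\CJ)$:
\begin{enumerate}[{\rm (A)}]
\item $(\CI,\CJ)$ is complete;
\item there are enough $\CJ$-projective phantoms and enough $\CI$-injective phantoms, and at least one of {\rm (a)--(e), (g), (h), (j)} holds.
\end{enumerate}
In this case all of {\rm (a)--(j)} hold.
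\end{theorem}

\begin{proof}
(A)$\Rightarrow$(B) All ten conditions hold by Lemma \ref{lem-formal}. Let $i$ be a special $\CI$-precover of $A$, with phantom $j_0[1]\delta$, where $j_0\in\CJ$ and $\delta\in\Ph(\frakE)$. For $j\in\CJ$ and a phantom $\varphi$ with domain $A$ we have $j[1]\varphi i=0$, so $j[1]\varphi=(gj_0)[1]\delta$ for some $g$, by (T2). Thus $\delta$ is $\CJ$-projective. Dually, there are enough $\CI$-injective phantoms.

(B)$\Rightarrow$(A) By Lemma \ref{lem-formal}, (a) or (c) holds. Theorem \ref{thm-salce} gives (a)$\Rightarrow$(d) and (c)$\Rightarrow$(b), while (d)$\Rightarrow$(c) and (b)$\Rightarrow$(a) are always true. So (b) and (d) both hold.
\end{proof}

\begin{theorem}\label{thm-onesided}
Let $(\CI,\CJ)$ be an ideal cotorsion pair.
\begin{enumerate}[{\rm (1)}]
\item Suppose that there are enough $\frakE$-injective homomorphisms. Suppose also that either there are enough $\frakE$-projective homomorphisms, or $\CA$ has products, weak kernels and enough $\CA^\to$-projective sets. Then {\rm (a), (c), (d), (e), (f), (g)} are equivalent.
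\item Suppose that there are enough $\frakE$-projective homomorphisms. Suppose also that either there are enough $\frakE$-injective homomorphisms, or $\CA$ has coproducts, weak cokernels and enough $\CA^\to$-injective sets. Then {\rm (a), (b), (c), (h), (i), (j)} are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem-relative}(2) and Theorem \ref{thm-salce}(2) give (a)$\Rightarrow$(d). By Lemma \ref{lem-formal}, the conditions (d), (e), (g) are equivalent and imply (c) and (f). Each of (c) and (f) gives $\CI={^\perp\CJ_0}$ with $\CJ_0$ preenveloping. Then (a) follows from Lemma \ref{lem-relative}(1) and Theorem \ref{thm-salce}(1), applied to $\CJ_0$.
\end{proof}

If there are enough $\frakE$-projective and $\frakE$-injective homomorphisms then both parts apply, and we recover \cite[Theorem 5.3.4]{BM}.

\begin{corollary}\label{cor-groth}
For an ideal cotorsion pair $(\CI,\CJ)$ in a Grothendieck category, the conditions {\rm (a), (c), (d), (e), (f), (g)} are equivalent. If $\CJ^2=\CJ$ and every object is the codomain of an epimorphism in $\CI$, then they are equivalent to completeness.
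\end{corollary}

\begin{proof}
A Grothendieck category has products, kernels and enough injectives. So the first assertion follows from Lemma \ref{lem-groth} and Theorem \ref{thm-onesided}(1), and the second from Lemma \ref{lem-relative} and Theorem \ref{thm-general}.
\end{proof}

The hypothesis $\CJ^2=\CJ$ cannot be omitted. Thus, unlike for classes of objects, a generating ideal is not a substitute for enough projectives.

\begin{example}\label{ex-pgroups}
Let $\CA$ be the Grothendieck category of abelian $p$-groups, and let $(\CI,\CJ)$ be generated by the identities of the groups $\Z/p^n\Z$, $n\geq1$. These groups generate $\CA$. The ideal $\CJ$ is the right orthogonal of the precovering ideal of homomorphisms which factor through direct sums of cyclic groups. By Theorem \ref{thm-salce}(2) and Corollary \ref{cor-groth}, $\CJ$ is special preenveloping and $\CI$ is precovering. We claim that $A=\Z(p^\infty)$ has no special $\CI$-precover.

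Suppose it has one. As in the proof of Theorem \ref{thm-general}, there is a $\CJ$-projective $\delta\in\Ext(A,K)$; let $q:P\to A$ be its deflation. Since $\Ext(\Z/p^n\Z,B)\cong B/p^nB$ naturally, $j:B\to Y$ is in $\CJ$ if and only if its image lies in $p^\omega Y=\bigcap_np^nY$.

Let $B\in\CA$ and $\varphi\in\Ext(A,B)$. Adjoin to $B$ generators $x_{b,n}$, for $b\in B$ and $n\geq1$, with relations $p^nx_{b,n}=b$. We get an inclusion $j:B\to Y$ of $p$-groups such that $Y/B$ is a direct sum of cyclic groups and $p^\omega Y=B$. Then $j\in\CJ$, so $j[1]\varphi=j'[1]\delta$ for some $j':K\to Y$ in $\CJ$. The image of $j'$ lies in $B$, say $j'=jg$. The map $\Ext(A,j)$ is injective because $\Hom(A,Y/B)=0$. Hence $\varphi=g[1]\delta$, and $\varphi q=0$.

It follows that $q$ factors through every epimorphism of $p$-groups onto $A$, in particular through $p^n:A\to A$ for all $n$. So $q$ vanishes on every element killed by some $p^n$. Thus $q=0$, a contradiction.
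\end{example}

\begin{remark}
The only properties of triangles used above are (T1) and (T2). They also hold in extriangulated categories \cite{NP}, so Theorems \ref{thm-salce}, \ref{thm-general} and \ref{thm-onesided} are valid, with the same proofs, in the setting of \cite{ZH}.
\end{remark}

\section{Ideal cotorsion pairs and large cardinals}\label{sec-wvp}

A \textsl{graph} is a set with a binary relation. The \textsl{weak Vop\v{e}nka principle} (WVP) of \cite{ART} states that there is no sequence of graphs $(X_\alpha)_{\alpha\in\Ord}$ with exactly one homomorphism $X_\alpha\to X_\beta$ for $\alpha\geq\beta$ and none for $\alpha<\beta$. It follows from Vop\v{e}nka's principle, and it is strictly weaker if supercompact cardinals are consistent \cite{W1}. It is equivalent to the statement that $\Ord$ is Woodin \cite{W2}; in particular it fails if there are no measurable cardinals.

\subsection{Ideals closed under products}
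We will use the following result.

\begin{theorem}[{Wilson, \cite[Theorem 1.4]{W1}}]\label{thm-wilson}
If {\rm WVP} holds, there is no sequence of graphs $(X_\alpha)_{\alpha\in\Ord}$ such that a homomorphism $X_\alpha\to X_\beta$ exists if and only if $\alpha\geq\beta$.
\end{theorem}

\begin{definition}
A \textsl{locally presentable model} for $\CA$ is a full and essentially surjective functor $Q:\CK_0\to\CA$, where $\CK_0$ is a full subcategory of a locally presentable category $\CK$.
\end{definition}

No compatibility with products or triangles is required. Every Grothendieck category has such a model. So does the homotopy category of a combinatorial model category, with $\CK_0$ the fibrant and cofibrant objects; this includes derived categories of rings and the stable homotopy category. The property passes to full subcategories.

An ideal $\CJ$ is \textsl{closed under products} if a homomorphism $B\to\prod_sY_s$ is in $\CJ$ whenever all its components are. Closure under coproducts is dual.

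\begin{lemma}\label{lem-products}
Let $\CM\subseteq\CA^\to$. Then
{\rm (1)} $\CM^\perp$ is closed under products, and
{\rm (2)} ${^\perp\CM}$ is closed under coproducts.
\end{lemma}

\begin{proof}
By (T1), a homomorphism with domain $B$ is in $\CM^\perp$ if and only if it factors through the inflation of every phantom $\varphi m:X\to B[1]$ with $m\in\CM$ and $\varphi\in\Ph(\frakE)$. A homomorphism into a product has this property if its components do.
\end{proof}

The next proposition is a version for ideals of a result on weakly reflective subcategories from \cite{AR-inj}. The sets $S_\alpha$ in the proof allow $Q$ to be unfaithful.

\begin{proposition}\label{prop-preenv}
Assume {\rm WVP}. If $\CA$ has products and a locally presentable model, then every ideal $\CJ$ closed under products is preenveloping.
\end{proposition}

\begin{proof}
Suppose that $B$ has no $\CJ$-preenvelope. We construct $j_\alpha:B\to Y_\alpha$ in $\CJ$, for $\alpha\in\Ord$, by recursion. The homomorphism $j'=(j_\beta)_{\beta<\alpha}:B\to\prod_{\beta<\alpha}Y_\beta$ is in $\CJ$ and is not a preenvelope. Choose $j''\in\CJ$ with domain $B$ which does not factor through $j'$, and let $j_\alpha$ have components $j'$ and $j''$. Then $j_\beta$ factors through $j_\alpha$ if and only if $\alpha\geq\beta$.

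Let $Q:\CK_0\to\CA$ be a model, with $\CK_0\subseteq\CK$. We may assume that $B=Q\widetilde B$ and $Y_\alpha=Q\widetilde Y_\alpha$. Since $Q$ is full, the sets
\[S_\alpha=\{s\in\CK(\widetilde B,\widetilde Y_\alpha)\mid Qs=j_\alpha\}\]
are not empty. Regard the inclusion $S_\alpha\subseteq\CK(\widetilde B,\widetilde Y_\alpha)$ as an object $Z_\alpha$ of the comma category $\mathrm{Id}_{\mathbf{Set}}\downarrow\CK(\widetilde B,-)$. A morphism $Z_\alpha\to Z_\beta$ is a morphism $f:\widetilde Y_\alpha\to\widetilde Y_\beta$ with $fS_\alpha\subseteq S_\beta$, or equivalently with $(Qf)j_\alpha=j_\beta$. As $Q$ is full, such an $f$ exists if and only if $\alpha\geq\beta$.

A comma category of accessible functors is accessible, and every accessible category embeds fully into graphs \cite[Theorems 2.43 and 2.65]{AR}. So the objects $Z_\alpha$ contradict Theorem \ref{thm-wilson}.
\end{proof}

\subsection{A gap between two chains of modules}

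\begin{setup}\label{setup}
Let $R$ be a principal ideal domain with infinitely many prime ideals, for instance $\Z$ or $k[t]$. Fix a prime element $p$ and put $R'=R[1/p]$. An $R$-module $M$ is \textsl{$p$-reduced} if $\Hom_R(R',M)=0$. In this case $\Hom_R(D,M)=0$ for every $R'$-module $D$. The $p$-reduced modules are closed under submodules, products, direct sums and extensions.
\end{setup}

We first show that a torsion-free $R'$-module can be replaced by a $p$-reduced module in all lifting problems of bounded size. This needs no set-theoretic hypothesis.

\begin{lemma}\label{lem-test}
Let $D$ be a torsion-free $R'$-module and $\kappa$ an infinite cardinal. There are a $p$-reduced $R$-module $H$ and a homomorphism $\pi:H\to D$ with the following property. If $d:D\to A$ and $m:M\to A$ are homomorphisms of $R$-modules, $A$ is torsion-free, $|M|\leq\kappa$, and $d\pi$ factors through $m$, then $d$ factors through $m$.
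\end{lemma}

\begin{proof}
Let $B$ be a maximal independent subset of $D$. In the vector space spanned by $D$ over the fraction field of $R$, put
\[L=\bigoplus_{b\in B}R_{(p)}b,\qquad G=D\cap L.\]
Then $G$ is torsion-free and $p$-reduced. The vector space equals $\bigcup_np^{-n}L$, so $D=\bigcup_np^{-n}G$. Since $B\subseteq G\subseteq L$, we have $G\otimes_RR_{(p)}\cong L$.

For an ordinal $\lambda$, let $N_\lambda$ be the $R$-module with a generator $x_s$ for each finite strictly decreasing sequence $s$ of ordinals less than $\lambda$, including the empty one, and with relations
\[px_{s\alpha}=x_s,\]
where $s\alpha$ is $s$ followed by one more term $\alpha$ (compare \cite{Walker}). There is a homomorphism $N_\lambda\to R'$ with $x_s\mapsto p^{-|s|}$, where $|s|$ is the length of $s$. Hence $Rx_\varnothing\cong R$. Every element of $T_\lambda=N_\lambda/Rx_\varnothing$ is killed by a power of $p$, so $T_\lambda$ is an $R_{(p)}$-module. Grouping the sequences by their first term, we get
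\[T_\lambda\cong\bigoplus_{\alpha<\lambda}N_\alpha/Rpx_\varnothing.\]
The summand of index $\alpha$ has a submodule $R/pR$ with quotient $T_\alpha$. By induction, every $T_\lambda$ is $p$-reduced.

Now let $\lambda=(\kappa^{|D|})^+$, and define
\[H=G\otimes_RN_\lambda,\qquad \pi(g\otimes x_s)=p^{-|s|}g.\]
Since $G$ is flat, there is an exact sequence $0\to G\to H\to G\otimes_RT_\lambda\to0$. Its last term is $L\otimes_{R_{(p)}}T_\lambda\cong T_\lambda^{(B)}$. Therefore $H$ is $p$-reduced.

Suppose that $d\pi=mu$ for some $u:H\to M$. Put $W=\Hom_R(G,M)$, and define $u_s\in W$ by $u_s(g)=u(g\otimes x_s)$. Then $pu_{s\alpha}=u_s$ and $mu_\varnothing=d|_G$. Consider the descending chain of submodules
\[W_0=W,\qquad W_\sigma=\bigcap_{\tau<\sigma}pW_\tau\quad(\sigma>0).\]
We have $u_{s\alpha}=pu_{s\alpha\beta}$ for all $\beta<\alpha$, so induction on $\alpha$ gives $u_{s\alpha}\in W_\alpha$. Hence $u_\varnothing\in W_\lambda$. Since $|W|<\lambda$, the chain becomes constant before $\lambda$, and $pW_\lambda=W_\lambda$.

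We can therefore choose $w_0=u_\varnothing,w_1,w_2,\ldots$ in $W_\lambda$ with $pw_{n+1}=w_n$. The formula $v(p^{-n}g)=w_n(g)$ defines a homomorphism $v:D\to M$, and $mv$ agrees with $d$ on $G$. As $D/G$ is torsion and $A$ is torsion-free, $mv=d$.
\end{proof}

Recall that a commutative ring $S$ is \textsl{cotorsion-free} if it has a countable multiplicative set $\mathbb S$ of non-zero-divisors such that $\bigcap_{s\in\mathbb S}sS=0$ and $\Hom_S(\widehat S,S)=0$, where $\widehat S$ is the $\mathbb S$-adic completion.

\begin{theorem}[{G\"obel--Prze\'zdziecki, \cite[Corollary 3.17]{GP}}]\label{thm-gp}
If $S\neq0$ is a cotorsion-free ring, there is a functor $\Gamma$ from graphs to $S$-modules such that, for all graphs $X$ and $X'$, the homomorphisms $\Gamma f$ with $f:X\to X'$ form a basis of the $S$-module $\Hom_S(\Gamma X,\Gamma X')$.
\end{theorem}

The ring $R'$ is cotorsion-free. Indeed, take non-associate primes $p'$, $p''$ of $R'$, and let $\mathbb S$ consist of the powers of $p'$. The completion is $p''$-divisible, while $R'$ has no non-zero $p''$-divisible submodule.

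\begin{proposition}\label{prop-gap}
Suppose that {\rm WVP} fails. Then there are an $R$-module $A$ and, for every ordinal $\alpha$, homomorphisms $d_\alpha:D_\alpha\to A$, $h_\alpha:H_\alpha\to A$ and an $R$-module $Y_\alpha$, such that:
\begin{enumerate}[{\rm (M1)}]
\item the $D_\alpha$ are indecomposable and pairwise non-isomorphic, and $d_\alpha\neq0$;
\item if all $h_\gamma$ factor through $m:M\to A$, then $d_\alpha$ factors through $m$ for all sufficiently large $\alpha$;
\item for all $\alpha$ and $\gamma$, the homomorphism $h_\gamma$ factors through the module $Y_\alpha$;
\item $\Hom_R(D_\alpha,Y_\alpha^{(I)})=0$ for every $\alpha$ and every set $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(X_\alpha)_{\alpha\in\Ord}$ be a counterexample to WVP, and let $\Gamma$ be the functor of Theorem \ref{thm-gp} for $R'$. Put $D_\alpha=\Gamma X_\alpha$ and $A=D_0$, and let $d_\alpha$ be induced by the unique homomorphism $X_\alpha\to X_0$. Every $R$-linear map between $R'$-modules is $R'$-linear. Hence $d_\alpha\neq0$, $\End_R(D_\alpha)=R'$, and $\Hom_R(D_\alpha,D_\beta)=0$ for $\alpha<\beta$. This gives (M1). Moreover, $d_\gamma$ factors through $d_\beta$ whenever $\gamma\geq\beta$.

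We check that $D=D_\alpha$ is torsion-free. Suppose that a prime $r$ of $R'$ kills a non-zero element of $D$. If $D\neq rD$, there is a non-zero endomorphism $D\to R'/rR'\to D$ killed by $r$, contrary to $\End_R(D)=R'$. If $D=rD$, the $r$-primary part of $D$ is divisible, hence a direct summand, hence equal to $D$. Then all the other primes of $R'$ act invertibly on $D$, again contrary to $\End_R(D)=R'$.

Let $\pi_\alpha:H_\alpha\to D_\alpha$ be given by Lemma \ref{lem-test} for $\kappa=\aleph_\alpha$, and put $h_\alpha=d_\alpha\pi_\alpha$. The conclusion of (M2) then holds as soon as $\aleph_\alpha\geq|M|$. Finally, let
\[Y_\alpha=D_{\alpha+1}\oplus\bigoplus_{\gamma\leq\alpha}H_\gamma.\]
If $\gamma\leq\alpha$ then the domain of $h_\gamma$ is a summand of $Y_\alpha$, and if $\gamma>\alpha$ then $h_\gamma$ factors through $d_{\alpha+1}$. This proves (M3). We have $\Hom_R(D_\alpha,D_{\alpha+1})=0$, and $\Hom_R(D_\alpha,H_\gamma)=0$ because $H_\gamma$ is $p$-reduced. Since a direct sum embeds in the corresponding product, (M4) follows.
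\end{proof}

\subsection{Incomplete pairs}
We keep Setup \ref{setup} and the notation of Proposition \ref{prop-gap}.

\begin{proposition}\label{prop-triang}
Suppose that {\rm WVP} fails. Let $\CT$ be a triangulated category, and let $F:\Modr R\to\CT$ be a full functor such that $UF\cong\mathrm{Id}$ for some functor $U:\CT\to\Modr R$. If $(\CI,\CJ)$ is the ideal cotorsion pair generated by all $Fh_\gamma$, then $FA$ has no $\CI$-precover.
\end{proposition}

\begin{proof}
We identify $UF$ with the identity. Suppose that $m:M\to FA$ is an $\CI$-precover. All $Fh_\gamma$ factor through $m$, so all $h_\gamma$ factor through $Um$. By (M2), some $d_\alpha$ factors through $Um$.

Let $I=\Hom_R(Y_\alpha,A)$, let $y:Y_\alpha^{(I)}\to A$ be the canonical homomorphism, and form a triangle
\[F(Y_\alpha^{(I)})\overset{Fy}\longrightarrow FA\overset{c}\longrightarrow C\longrightarrow F(Y_\alpha^{(I)})[1].\]
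Every endomorphism $\varphi$ of $FA$ equals $F\theta$ for some $\theta:A\to A$. By (M3), $\theta h_\gamma$ factors through $y$, so $c\varphi(Fh_\gamma)=0$ for all $\gamma$. This says that $c[-1]\in\CJ$. Hence $m\perp c[-1]$, and taking $\varphi=1$ we get $cm=0$. Thus $m$ factors through $Fy$, and $Um$ factors through $y$. Then $d_\alpha$ factors through $Y_\alpha^{(I)}$, which contradicts (M1) and (M4).
\end{proof}

In a module category we replace the cone by a universal extension, as in Bongartz' Lemma and its ideal version \cite{FHHZ}.

\begin{proposition}\label{prop-modules}
Suppose that {\rm WVP} fails. Let $\Lambda$ be a right hereditary ring, and let $F:\Modr R\to\Modr\Lambda$ be a fully faithful functor with a right adjoint $U$. If $(\CI,\CJ)$ is the ideal cotorsion pair generated by all $Fh_\gamma$, then $FA$ has no $\CI$-precover.
\end{proposition}

\begin{proof}
We identify $UF$ with the identity by means of the unit. Suppose that $m:M\to FA$ is an $\CI$-precover. As before, $d_\alpha$ factors through $Um$ for all sufficiently large $\alpha$. For such $\alpha$, by adjunction, $Fd_\alpha$ factors through $m$, so $Fd_\alpha\in\CI$.

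By (M1) we can choose such an $\alpha$ for which $FD_\alpha$ is not isomorphic to a right ideal of $\Lambda$. Since $FD_\alpha$ is indecomposable and right ideals are projective, $\Hom_\Lambda(FD_\alpha,\Lambda)=0$.

Let $\delta$ be the phantom of an exact sequence $0\to K\to P\to FA\to0$ with $P$ free. Put $Z=FY_\alpha$ and $I=\Ext(Z,K)$, and let
\[0\to K\overset{j}\to L\to Z^{(I)}\to0\]
be the extension whose class in $\Ext(Z,K)^I$ has component $\xi$ at the index $\xi$. Then $\Ext(Z,j)=0$. By (M3) every $Fh_\gamma$ factors through $Z$, so $j\in\CJ$. Hence $j[1]\delta(Fd_\alpha)=0$. By (T1), $Fd_\alpha$ factors through the middle term $E$ of $j[1]\delta$, which is the pushout of $P\leftarrow K\to L$.

This pushout lies in an exact sequence $0\to P\to E\to Z^{(I)}\to0$. We have $\Hom_\Lambda(FD_\alpha,P)=0$ by the choice of $\alpha$, and $\Hom_\Lambda(FD_\alpha,Z^{(I)})=0$ by (M4). So $\Hom_\Lambda(FD_\alpha,E)=0$ and $Fd_\alpha=0$, which contradicts (M1).
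\end{proof}

\subsection{Completeness of all pairs}
We can now prove the main result.

\begin{theorem}\label{thm-main}
The following are equivalent:
\begin{enumerate}[{\rm (A)}]
\item The weak Vop\v{e}nka principle holds.
\item If $\CA$ has products and a locally presentable model, and $\frakE$ is any almost exact structure in $\CA$, then an ideal cotorsion pair $(\CI,\CJ)$ is complete if and only if there are enough $\CJ$-projective and enough $\CI$-injective phantoms.
\item If $\CA$ has products and a locally presentable model, and $\frakE$ has enough projective and enough injective homomorphisms, then every ideal cotorsion pair is complete and satisfies {\rm (a)--(j)}.
\item For every ideal cotorsion pair $(\CI,\CJ)$ in a Grothendieck category, $\CI$ is precovering and $\CJ$ is special preenveloping.
\item Every ideal cotorsion pair of abelian groups is complete.
\item Every ideal cotorsion pair in $\mathbf D(\Z)$ is complete.
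\item Every ideal cotorsion pair in the stable homotopy category is complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (A). By Lemma \ref{lem-products} and Proposition \ref{prop-preenv}, every pair considered in (B) or (D) satisfies (c). So (B) follows from Theorem \ref{thm-general}, and (D) from Corollary \ref{cor-groth}.

The implication (B)$\Rightarrow$(C) follows from Lemmas \ref{lem-relative} and \ref{lem-formal}. The statements (E), (F), (G) are special cases of (C); note that in a triangulated category $0\to A$ is a $\frakD$-projective deflation and $A\to0$ is a $\frakD$-injective inflation.

Suppose that (A) fails, and take $R=\Z$. Proposition \ref{prop-modules}, with $F$ the identity, shows that (D) and (E) fail. Proposition \ref{prop-triang}, with $F$ the embedding in degree $0$ and $U=H^0$, shows that (F) fails. With $F$ the Eilenberg--Mac Lane functor and $U=\pi_0$, it shows that (G) fails.
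\end{proof}

\section{Applications}

\subsection{Ideals in triangulated categories}

\begin{corollary}\label{cor-classification}
Assume {\rm WVP}, and let $\CT$ be a triangulated category with products and a locally presentable model. Then $\CJ\mapsto({^\perp\CJ},\CJ)$ is a bijective correspondence between the ideals closed under products and the ideal cotorsion pairs in $\CT$. All these pairs are complete.
\end{corollary}

\begin{proof}
An ideal $\CJ$ closed under products is preenveloping by Proposition \ref{prop-preenv}. Every preenveloping ideal of a triangulated category satisfies $\CJ=({^\perp\CJ})^\perp$, by \cite[Theorem 3.4.1 and Example 3.4.2]{BM}. The rest follows from Lemma \ref{lem-products} and Theorem \ref{thm-main}.
\end{proof}

\begin{remark}
The analogue for coproducts is false, whether or not WVP holds. In $\mathbf D(\Z)$, the homomorphisms which factor through a $p$-reduced group form an ideal closed under coproducts. If $\Z[1/p]$ had a precover for this ideal, it would have one of the form $m:M\to\Z[1/p]$ with $M$ a $p$-reduced group. Lemma \ref{lem-test}, applied to the identity of $\Z[1/p]$, would show that $m$ splits, which is impossible.
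\end{remark}

\subsection{Representations of quivers}

\begin{theorem}
Let $k$ be a field and $\Delta$ a finite connected quiver without oriented cycles. The following are equivalent:
\begin{enumerate}[{\rm (A)}]
\item every ideal cotorsion pair in $\Modr k\Delta$ is complete;
\item every ideal cotorsion pair in $\mathbf D(k\Delta)$ is complete;
\item $\Delta$ is a Dynkin quiver, or {\rm WVP} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Under WVP, (A) and (B) hold by Theorem \ref{thm-main}.

Let $\Delta$ be Dynkin. Then $k\Delta$ has finite representation type, so every module is a direct sum of finite dimensional ones \cite{RT}. Since $k\Delta$ is hereditary, every object of $\mathbf D(k\Delta)$ is the direct sum of its shifted cohomology modules. So in both categories every object is a coproduct of objects from a fixed set $\mathcal S$. Let $(\CI,\CJ)$ be an ideal cotorsion pair and $A$ an object. By Lemma \ref{lem-products}(2), the homomorphisms in $\CI$ from objects of $\mathcal S$ to $A$ are the components of an $\CI$-precover of $A$. The pair is complete by Theorem \ref{thm-onesided}.

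Suppose that $\Delta$ is not Dynkin and WVP fails. It suffices to construct a fully faithful exact functor $F:\Modr k[t]\to\Modr k\Delta$ which preserves direct sums. Such a functor has a right adjoint $U$ by the Eilenberg--Watts theorem. Then Proposition \ref{prop-modules} refutes (A), and Proposition \ref{prop-triang}, with the left inverse $UH^0$, refutes (B).

We recall the standard construction. The quiver $\Delta$ contains a Euclidean subquiver, not necessarily full. Extending representations by zero, we may assume that $\Delta$ is Euclidean. Let $V$ be a $k[t]$-module. In type $\widetilde A_n$, let $FV$ have $V$ at every vertex, the action of $t$ on one arrow, and the identity on all other arrows.

In the other types, an extending vertex $a$ is joined by a single arrow to a vertex $b$. Removing $a$ leaves a Dynkin quiver whose highest root has coefficient $2$ at $b$. Let $X$ be the indecomposable representation for this root, so that $\End(X)=k$ and $X_b=k^2$. Let $FV$ be $X\otimes_kV$ on the Dynkin quiver and $V$ at $a$. On the remaining arrow put $x\mapsto(x,tx)$ or $(x,y)\mapsto x+ty$, according to its orientation. Every homomorphism $X\otimes_kV\to X\otimes_kV'$ is $1\otimes f$ for a unique $k$-linear $f$. The remaining arrow forces the component at $a$ to be $f$, and forces $ft=tf$.

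In both cases $F$ is fully faithful, exact and preserves direct sums, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR-inj} J. Ad\'amek, J. Rosick\'y, \emph{On injectivity in locally presentable categories}, Trans. Amer. Math. Soc. 336 (1993), 785--804.

\bibitem{AR} J. Ad\'amek, J. Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{ART} J. Ad\'amek, J. Rosick\'y, V. Trnkov\'a, \emph{Are all limit-closed subcategories of locally presentable categories reflective?}, Lecture Notes in Math. 1348, Springer, 1988, 1--18.

\bibitem{BT} A. Ben Yassine, J. Trlifaj, \emph{Dualizations of approximations, $\aleph_1$-projectivity, and Vop\v{e}nka's Principles}, arXiv:2401.11979.

\bibitem{BM} S. Breaz, G. C. Modoi, \emph{Ideal cotorsion theories in triangulated categories}, arXiv:1501.06810.

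\bibitem{Cox} S. Cox, \emph{Salce's problem on cotorsion pairs is undecidable}, arXiv:2103.06687.

\bibitem{ES} P. C. Eklof, S. Shelah, \emph{On the existence of precovers}, Illinois J. Math. 47 (2003), 173--188.

\bibitem{EGO} S. Estrada, P. A. Guil Asensio, S. Odaba\c{s}\i, \emph{Phantom covering ideals in categories without enough projective morphisms}, arXiv:1607.06529.

\bibitem{FGHT} X. H. Fu, P. A. Guil Asensio, I. Herzog, B. Torrecillas, \emph{Ideal approximation theory}, Adv. Math. 244 (2013), 750--790.

\bibitem{FHHZ} X. H. Fu, I. Herzog, J. Hu, H. Zhu, \emph{Lattice theoretic properties of approximating ideals}, arXiv:2007.14345.

\bibitem{GP} R. G\"obel, A. J. Prze\'zdziecki, \emph{An axiomatic construction of an almost full embedding of the category of graphs into the category of $R$-objects}, J. Pure Appl. Algebra 218 (2014), 208--217; arXiv:1305.3458.

\bibitem{NP} H. Nakaoka, Y. Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019), 117--193.

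\bibitem{P} A. J. Prze\'zdziecki, \emph{An almost full embedding of the category of graphs into the category of abelian groups}, Adv. Math. 257 (2014), 527--545.

\bibitem{RW} J. Ren, Y. Wang, \emph{A parity obstruction to completeness of object cotorsion pairs}, arXiv:2609.18681.

\bibitem{RT} C. M. Ringel, H. Tachikawa, \emph{QF-3 rings}, J. Reine Angew. Math. 272 (1975), 49--72.

\bibitem{Salce} L. Salce, \emph{Cotorsion theories for abelian groups}, Symposia Math. XXIII, Academic Press, 1979, 11--32.

\bibitem{SS} M. Saor\'{\i}n, J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On exact categories and applications to triangulated adjoints and model structures}, Adv. Math. 228 (2011), 968--1007.

\bibitem{STWZ} D. Sun, Z. Tan, Q. Wang, H. Zhu, \emph{Ideal approximation theory in Frobenius categories}, arXiv:2502.11146.

\bibitem{Walker} E. A. Walker, \emph{The groups $P_\beta$}, Symposia Math. XIII, Academic Press, 1974, 245--255.

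\bibitem{WWZ} Q. Wang, Y. Wang, H. Zhu, \emph{A counterexample to the open question on object ideals}, arXiv:2609.14382.

\bibitem{W1} T. M. Wilson, \emph{Weak Vop\v{e}nka's Principle does not imply Vop\v{e}nka's Principle}, Adv. Math. 363 (2020); arXiv:1909.09333.

\bibitem{W2} T. M. Wilson, \emph{The large cardinal strength of weak Vop\v{e}nka's principle}, J. Math. Log. 22 (2022).

\bibitem{ZH} T. Zhao, Z. Huang, \emph{Phantom ideals and cotorsion pairs in extriangulated categories}, arXiv:1611.00477.

\bibitem{ZFHS} H. Y. Zhu, X. H. Fu, I. Herzog, K. Schlegel, \emph{$0$-dimensional ideal approximation theory}, arXiv:2502.04665.

\end{thebibliography}

\end{document}
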